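# Occupation-dependent hopping: pairing without collapse in the $t$–$J$–$t'$ model with large $J$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Hubbard model with occupation-dependent hopping reduces at large $U$ to a $t$–$J$–$t'$ model with unrestricted $J/t$, and numerical work indicates that the three-site term $t'$ prevents phase segregation. We prove operator inequalities for both models, valid in every dimension $d$ and for any number of electrons. They cover the $t$–$J$–$t'$ model with $J\ge48dt$ and, for every $U$, an explicit neighborhood of the hopping ratio $t_1:t_2:t_3=0:1:0$. On the infinite lattice the ground state energy of any even number of electrons is exactly that of independent pairs. It is the same in the two models once $J$ is renormalized, with no large-$U$ expansion. The pairs repel, and at no filling do the electrons separate from an empty phase. For the chain with $t=0$ we prove that such separation occurs if and only if $4t'/J\le2\ln2-1$, a threshold previously estimated from the two-electron problem.

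---

At large $J/t$ the electrons of the $t$–$J$ model gather in an antiferromagnetic drop and leave the rest of the lattice empty$^{1}$. A theory of pairing by strong exchange must therefore explain why binding stops at pairs. The three-site term is a natural candidate, since it lets an isolated pair gain kinetic energy of order $J$.

We work on $\mathbb Z^d$ with finitely many electrons, or on a periodic cube of even side $L\ge4$. Let $A$ be the adjacency matrix and $z=2d$. With $\sigma=\pm$, define

$$
f_{j\sigma}=c_{j\sigma}(1-n_{j,-\sigma}),\qquad s_{ij}=\sum_\sigma\sigma f_{i,-\sigma}f_{j\sigma},\qquad \Delta_j=\sum_iA_{ij}s_{ij}. \tag{1}
$$

Without doubly occupied sites, $s_{ij}^\dagger s_{ij}=-2(\mathbf S_i\cdot\mathbf S_j-n_in_j/4)$. The $t$–$J$–$t'$ Hamiltonian on that space is, with the conventions of Ref. 2,

$$
H_{tJt'}=-t\sum_{ij\sigma}A_{ij}f^\dagger_{i\sigma}f_{j\sigma}-\frac J2\sum_{\langle ij\rangle}s^\dagger_{ij}s_{ij}-t'\sum_j\sum_{i\ne k}A_{ij}A_{jk}s^\dagger_{jk}s_{ij}. \tag{2}
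$$

The strong coupling expansion gives $t'=J/4$, and the last two terms then add up to $-(J/4)\sum_j\Delta_j^\dagger\Delta_j$.

Fortunelli and Painelli$^{3}$ showed how a large $J/t$ can arise from orbital relaxation. In their $t_1$–$t_2$–$t_3$–$U$ model an electron hops with amplitude $t_1$, $t_2$ or $t_3$ when the bond carries zero, one or two electrons of opposite spin. With $b_j=c_{j,-}c_{j,+}$ one has $c_{j\sigma}=f_{j\sigma}+\sigma f^\dagger_{j,-\sigma}b_j$, and the Hamiltonian is

$$
\begin{aligned}
H_U={}&-t_1\sum_{ij\sigma}A_{ij}f^\dagger_{i\sigma}f_{j\sigma}-t_2\sum_j(b_j^\dagger\Delta_j+\mathrm{h.c.})\\
&+t_3\sum_{ij\sigma}A_{ij}b_i^\dagger f^\dagger_{j\sigma}f_{i\sigma}b_j+U\sum_jb_j^\dagger b_j .
\end{aligned}\tag{3}
$$

We take $J>0$, $t_2\neq0$ and, by a gauge choice, $t,t_1\ge0$. A particle–hole transformation exchanges $t_1$ and $t_3$, so everything below also applies to holes in a filled band. Second-order perturbation theory leads from (3) to (2) with $t=t_1$ and $J=4t'=4t_2^2/U$. Ref. 3 tested this on a 12-site ring, and found no collapse in either model near the ratio $0:1:0$.

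Such expansions have since been put on a rigorous footing$^{4}$. The suppression of phase segregation has been confirmed numerically on chains$^{2,5,6}$ and variationally at low density on the square lattice$^{7}$. The chain with the three-site term alone is exactly solvable$^{8}$. For $t=0$, Ammon, Troyer and Tsunetsugu$^{2}$ and Saiga and Imada$^{5}$ placed the low-density boundary at $4t'/J=2\ln2-1$, assuming that no larger bound states intervene. A bound excluding such states was recently proved by Goto$^{9}$ for the attractive Hubbard model. That proof uses spin-reflection positivity, which is unavailable with an on-site repulsion or constraint. In the present paper the many-electron bound is obtained for (2) and (3), and the constraint itself supplies the repulsion between pairs.

The results involve the known two-electron energy$^{2,7,10}$, which we write as $-2\mu$. For $\mu>zt$ put

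$$
h=\mu-tA,\quad G=h^{-1},\quad a=-\frac{(AG)_{jj}}{G_{jj}},\quad g=A+a,\quad \Gamma(\mu)=2(g^2G)_{jj}. \tag{4}
$$

A single index denotes a column, so that $g_j=A_j+ae_j$. The chosen $a$ minimizes $\langle g_j,Gg_j\rangle$, hence $\Gamma$ decreases with $\mu$. Moreover

$$
\frac{2z}{\mu}\le\Gamma(\mu)\le\frac{2z}{\mu-zt}. \tag{5}
$$

The upper bound comes from the trial value $a=0$. The lower one is the Schwarz inequality $\langle g_j,A_j\rangle^2\le\langle g_j,Gg_j\rangle\langle A_j,hA_j\rangle$.

Let $\mu_0=(\sqrt{U^2+16zt_2^2}-U)/4$. We consider two parameter regions:

(I) Model (2) with $t'=J/4$ and $J\ge24zt$. Here $\mu$ is fixed by $J\Gamma(\mu)=4$.

(II) Model (3) with any real $U$, $t=t_1\le\mu_0/(13z^2)$ and $|t_3|\le(U+2\mu_0)/(48z^2)$. Here $\mu$ is fixed by $t_2^2\Gamma(\mu)=U+2\mu$.

By (5) each equation has a unique solution, with $\mu\ge zJ/2$ in (I) and $\mu\ge\mu_0$ in (II). In both regions

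$$
\rho\equiv zt/\mu\le1/(12z). \tag{6}
$$

Let $E_N$ be the bottom of the $N$-electron spectrum on $\mathbb Z^d$. Let $e(n)$ be the ground state energy per site at density $n$ in the thermodynamic limit, which is a convex function. We prove three statements.

**(A)** *In regions (I) and (II), respectively,*

$$
H_{tJt'}+\mu N\ge\frac{J}{96z^2}\sum_{\langle ij\rangle}(\Delta_i-\Delta_j)^\dagger(\Delta_i-\Delta_j), \tag{7}
$$

$$
H_U+\mu N\ge\frac{U+2\mu}{48z^2}\sum_{\langle ij\rangle}(b_i-b_j)^\dagger(b_i-b_j), \tag{8}
$$

*and $E_N=-\mu N$ for every even $N$. Every model in (II) has the same $E_N$, for all even $N$, as the model in (I) with*

$$
t=t_1,\qquad J=4t'=\frac{4t_2^2}{U+2\mu}. \tag{9}
$$

**(B)** *In both regions there are constants $c,C>0$, depending only on $d$ and the couplings, such that*

$$
c\,\frac{n^2}{r(n)}\le e(n)+\mu n\le Cn^2, \tag{10}
$$

*where $r(n)=1/n,\ \ln(4/n),\ 1$ for $d=1,\ 2,\ \ge3$. No phase of positive density coexists with the empty lattice. In ground states at any partial filling, the expected fraction of empty boxes of side $\ell$ is at most $C(n)/\ell$ as $L\to\infty$.*

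**(C)** *Take $t=0$ and $\alpha=4t'/J\ge0$ in (2). Then $E_N\ge NE_2/2$ for all $N$ if and only if $\alpha\ge\alpha_c$, where*

$$
\alpha_c=2\ln2-1\quad(d=1),\qquad \frac{z-2}{2z-2}\le\alpha_c\le\frac12\quad(\text{all }d). \tag{11}
$$

*Statement (B) holds for all $\alpha>\alpha_c$, with $\mu=-E_2/2$. For $d=1$ and $\alpha\le\alpha_c$, $e(n)=-nJ\ln2$ at every density, which is the energy of the fully segregated state.*

We begin with (A), for which the two models can be treated together. Let $\Psi$ be any state, and let $\xi_j$ be any states with $n_j\xi_j=0$. Define

$$
\begin{aligned}
\mathcal E&=\sum_{ij\sigma}h_{ij}\langle f_{i\sigma}\Psi,f_{j\sigma}\Psi\rangle-2\,\mathrm{Re}\sum_j\langle\xi_j,\Delta_j\Psi\rangle+\Gamma\sum_j\|\xi_j\|^2,\\
\mathcal D&=\sum_{\langle ij\rangle}\|\xi_i-\xi_j\|^2 .
\end{aligned}\tag{12}
$$

We shall show that (6) implies

$$
\mathcal E\ge\frac{\Gamma}{24z^2}\,\mathcal D. \tag{13}
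$$

For $\xi_j=(J/4)\Delta_j\Psi$, $\mathcal E$ is the expectation of $H_{tJt'}+\mu N$, so (13) gives (7).

For $\xi_j=t_2b_j\Psi$, $\mathcal E$ is the expectation of $H_U+\mu N$ without the $t_3$ term. Since $f_{j\sigma}\xi_j=0$, that term contributes on each bond

$$
-\frac{t_3}{t_2^2}\Big\langle\xi_i-\xi_j,\sum_\sigma(f^\dagger_{j\sigma}f_{i\sigma}+\mathrm{h.c.})(\xi_i-\xi_j)\Big\rangle .
$$

The hopping operator here has norm one. The total is therefore at most $|t_3|\mathcal D/t_2^2$ in modulus, which in region (II) is at most half the right side of (13). This gives (8).

To prove (13), write $f_\sigma(u)=\sum_xu(x)f_{x\sigma}$ for real $u$. From $\{f_{x\sigma},f^\dagger_{y\sigma}\}=\delta_{xy}(1-n_{x,-\sigma})$ we get

$$
\|f_\sigma(u)\|\le\|u\|,\qquad \sum_\sigma\{f_\sigma(u),f_\sigma^\dagger(v)\}=\sum_xu(x)v(x)(2-n_x). \tag{14}
$$

Since $z^k-A^k\le kz^{k-1}(z-A)$ as matrices, we also have

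$$
\sum_{ij}(A^k)_{ij}\|\xi_i-\xi_j\|^2\le2kz^{k-1}\mathcal D. \tag{15}
$$

Rescale energies and $\xi_j$ so that $\mu=1$. Then $\rho\le1/24$ and $t\le1/48$. The matrix $G=\sum_kt^kA^k$ has nonnegative entries, with $G_{jj}\ge1$ and $\sum_{i\ne j}G_{ij}\le1/23$ for each $j$. As an operator, $G\ge1/(1+\rho)\ge0.96$. Only odd powers of $A$ connect neighbors, so on a bond $G_{ij}\le t/(1-\rho^2)\le1.002\,t$. Consequently

$$
0\le-a\le1.002\,\rho,\qquad \gamma\equiv\|g_j\|^2\le1.001\,z,\qquad \|h_j\|^2\le1.001 .
$$

We complete a square by introducing

$$
R_{j\sigma}=f_\sigma(h_j)\Psi-\sigma f^\dagger_{-\sigma}(g_j)\xi_j,\qquad v_{j\sigma}=f_\sigma(g_j)\xi_j=f_\sigma(A_j)\xi_j, \tag{16}
$$

and the nonnegative quantities

$$
\mathcal R=\sum_{j\sigma}\|R_{j\sigma}\|^2,\qquad V=\sum_{j\sigma}\|v_{j\sigma}\|^2,\qquad W=\sum_{ij}A_{ij}\langle\xi_j,n_i\xi_j\rangle .
$$

Both $V$ and $W$ measure the presence of a third electron next to a pair.

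Because $s_{ij}=s_{ji}$ and $s_{jj}=0$, one has $\Delta_j=\sum_\sigma\sigma f_{-\sigma}(g_j)f_{j\sigma}$. Expanding the square with (14), and using $\sum_jG_{ij}(g^2)_{ij}=\Gamma/2$, gives the identity

$$
\begin{aligned}
\mathcal E={}&\sum_{ij\sigma}G_{ij}\langle R_{i\sigma},R_{j\sigma}\rangle+\sum_x\sum_{ij}G_{ij}g_{xi}g_{xj}\langle\xi_i,n_x\xi_j\rangle\\
&+\sum_{ij}G_{ij}(g^2)_{ij}\|\xi_i-\xi_j\|^2+\sum_{ij\sigma}G_{ij}\langle f_\sigma(g_j)\xi_i,f_\sigma(g_i)\xi_j\rangle .
\end{aligned}\tag{17}
$$

The first two sums are at least $0.96\,\mathcal R$ and $0.96\,W$. In the third, $(g^2)_{ij}$ can be negative only on bonds, where it equals $2a$. That sum is thus at least $-4(1.002)^2\rho t\,\mathcal D\ge-0.084\,\rho\mathcal D$.

In the fourth sum the terms $i=j$ give at least $V$. For $i\ne j$ we use $\mathrm{Re}\langle p,q\rangle\ge-\|p-q\|^2/4$ together with

$$
f_\sigma(g_j)\xi_i-f_\sigma(g_i)\xi_j=v_{j\sigma}-v_{i\sigma}+f_\sigma(g_i+g_j)(\xi_i-\xi_j).
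$$

Since $\|p+q\|^2\le9\|p\|^2+\frac98\|q\|^2$, the off-diagonal terms add up to at least

$$
-\frac9{23}V-\frac9{16}\sum_{i\ne j}G_{ij}\|g_i+g_j\|^2\|\xi_i-\xi_j\|^2 .
$$

Here $\|g_i+g_j\|^2\le2\gamma$ on bonds, because $a\le0$, and $\|g_i+g_j\|^2\le4\gamma$ always. By (15), the last sum is at most

$$
8\gamma t\Big(1+2\sum_{k\ge2}k\rho^{k-1}\Big)\mathcal D .
$$

Restoring the factor $2$ from the spin sum into this count, the precise bound is

$$
\frac9{32}\sum_{i\ne j}G_{ij}\,2\|g_i+g_j\|^2\|\xi_i-\xi_j\|^2\le\frac9{32}\Big(8\gamma t+16\gamma t\sum_{k\ge2}k\rho^{k-1}\Big)\mathcal D\le2.653\,\rho\mathcal D .
$$

Indeed, $k=1$ contributes $t\cdot4\gamma\cdot2\mathcal D$, each $k\ge2$ contributes at most $t^k\cdot8\gamma\cdot2kz^{k-1}\mathcal D$, and $\sum_{k\ge2}k\rho^{k-1}\le47/529$. Collecting terms,

$$
\mathcal E\ge Y-2.74\,\rho\mathcal D,\qquad Y\equiv0.96(\mathcal R+W)+0.6\,V. \tag{18}
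$$

It remains to bound $\mathcal D$ by $Y$. The idea is that a singlet on the bond $ij$ determines both $\xi_i$ and $\xi_j$. The vector

$$
\chi_{ij}=\sum_\sigma\sigma f_{-\sigma}(h_i)f_\sigma(h_j)\Psi
$$

is symmetric in $i$ and $j$. Insert (16) for $f_\sigma(h_j)\Psi$ and apply (14). Neighboring sites have no common neighbor, so for them

$$
2(1-at)\xi_j-\chi_{ij}=T^{(1)}_{ij}+T^{(2)}_{ij}+T^{(3)}_{ij}, \tag{19}
$$

$$
\begin{aligned}
T^{(1)}_{ij}&=n_i\xi_j+\sum_\sigma f^\dagger_\sigma(g_j)f_{i\sigma}\xi_j,\\
T^{(2)}_{ij}&=-\sum_\sigma\sigma f_{-\sigma}(h_i)R_{j\sigma},\\
T^{(3)}_{ij}&=-t\sum_\sigma f^\dagger_\sigma(g_j)f_\sigma(A_i)\xi_j .
\end{aligned}
$$

Let $\|T\|^2$ denote the sum of $\|T_{ij}\|^2$ over ordered pairs of neighbors. Subtracting (19) from its copy with $i$ and $j$ interchanged removes $\chi_{ij}$. As $1-at\ge1$, we obtain $\sqrt{2\mathcal D}\le\sum_{m=1}^3\|T^{(m)}\|$.

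The part of $T^{(1)}_{ij}$ with site $i$ occupied is twice the corresponding part of $\xi_j$. The orthogonal part, with $i$ empty, is $\sum_\sigma f^\dagger_\sigma(g_j-e_i)f_{i\sigma}\xi_j$. Hence (14) gives

$$
\|T^{(1)}\|^2\le[4+2(\gamma-1)]W\le3.002\,zW,\qquad \|T^{(2)}\|^2\le2.002\,z\mathcal R .
$$

Writing $f_\sigma(A_i)\xi_j=v_{i\sigma}-f_\sigma(A_i)(\xi_i-\xi_j)$, we also find

$$
\|T^{(3)}\|\le t\sqrt{2\gamma}\,\big(\sqrt{zV}+\sqrt{4z\mathcal D}\big)\le0.059\,\big(\sqrt V+2\sqrt{\mathcal D}\big).
$$

By the Schwarz inequality,

$$
1.296\sqrt{\mathcal D}\le\sqrt{3.002\,zW}+\sqrt{2.002\,z\mathcal R}+0.059\sqrt V\le\sqrt{5.216\,zY},
$$

so that $\mathcal D\le3.11\,zY$. With (6) and (18) this yields

$$
\mathcal E\ge0.289\,Y\ge\frac{\mathcal D}{11z}. \tag{20}
$$

Since $\Gamma\le48z/23$ by (5), inequality (13) is proved.

The bound is attained by one pair. The matrix $\varphi=gG$ has zero diagonal and decays exponentially. Let

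$$
\Pi^\dagger=\sum_{xy}\varphi_{xy}f^\dagger_{x,+}f^\dagger_{y,-}, \tag{21}
$$

with $t_2^{-1}\sum_jb_j^\dagger$ added in region (II). For $\Psi=\Pi^\dagger|0\rangle$ one finds $\Delta_j\Psi=\Gamma|0\rangle$ and $\xi_j=|0\rangle$. The three terms of $\mathcal E$ are $\Gamma$, $-2\Gamma$ and $\Gamma$ per site, and the $t_3$ term vanishes. On the torus this is therefore a ground state of $K\equiv H+\mu N$, with eigenvalue zero.

On $\mathbb Z^d$, truncate the pair to a large cube and take $N/2$ distant copies. This gives $E_N\le-\mu N$ for even $N$, and (7) and (8) give the reverse inequality. Finally, (9) says that $J\Gamma(\mu)=4$. By (5) this $J$ is at least $2(\mu-zt)/z\ge24zt$, so the corresponding model lies in (I). This completes the proof of (A).

The result does not forbid a third electron from attaching to a pair, as happens in a related chain$^{11}$. It shows that no cluster has a lower energy per electron than the pair.

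It also quantifies the error of the second-order mapping. For $t_1=0$ and any even $N$, the ratio of $E_N$ in model (3) to $E_N$ in model (2) with the bare value $J=4t_2^2/U$ is exactly

$$
\frac{2}{1+\sqrt{1+16zt_2^2/U^2}} .
$$

For the chain the deviation from one is 6.9% at $U=10t_2$ and 20.3% at $U=5t_2$. These figures are close to the 7% and 20% reported at finite density in Ref. 3.

We turn to (B). From here on $c$ and $C$ denote positive constants independent of $L$ and $N$. Let $\Psi$ be a normalized $N$-electron state. By (20), $\mathcal R+\mathcal D\le C\langle K\rangle$ in both regions. Inverting (16) gives

$$
f_{x\sigma}\Psi=\sum_jG_{xj}\big[R_{j\sigma}+\sigma f^\dagger_{-\sigma}(g_j)\xi_j\big]. \tag{22}
$$

As in the theory of the dilute Bose gas$^{12}$, divide the torus into boxes with sides between $\ell$ and $2\ell$, where $\ell\ge2$. Let $Q_x$ and $Q'_x$ project on configurations with at least one, respectively two, electrons in the box containing $x$.

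For a function $u$ on a box, expansion in Neumann cosine modes gives

$$
|u(x)-u(y)|^2\le Cr_\ell\sum_{\langle ij\rangle\subset\,\mathrm{box}}|u(i)-u(j)|^2 .
$$

Here $r_\ell=\ell,\ \ln\ell,\ 1$ for $d=1,\ 2,\ \ge3$ is the order of $\ell^{-d}\sum_{k\ne0}|k|^{-2}$. For a fixed configuration, its amplitude in $\xi_x$ is a function of $x$ that vanishes at every occupied site. Taking $y$ occupied and summing, we get

$$
\sum_x\|Q_x\xi_x\|^2\le C\ell^dr_\ell\,\mathcal D. \tag{23}
$$

The mean number of electrons lying in boxes with three or more electrons is

$$
N_3=\sum_{x\sigma}\|Q'_xf_{x\sigma}\Psi\|^2+2\sum_x\|Q_xb_x\Psi\|^2 .
$$

The second sum occurs only in (II), and (23) bounds it. In the first we insert (22) and use

$$
Q'_xf^\dagger_{-\sigma}(g_j)=Q'_xf^\dagger_{-\sigma}(g_j)Q_x,\qquad \|Q_x\xi_j\|\le\|Q_x\xi_x\|+\|\xi_x-\xi_j\| .
$$

With (15) and (23) this gives $N_3\le C\ell^dr_\ell\langle K\rangle$. On the other hand, $N_3\ge N-2(L/\ell)^d\ge N/2$ for $\ell=\lceil(4/n)^{1/d}\rceil$. The lower bound in (10) follows as $L\to\infty$, because the torus value of $\mu$ converges to that of $\mathbb Z^d$.

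For the upper bound, take a ground state of $K-\nu N$ over all electron numbers, with $0<\nu\le1$. It satisfies the usual double commutator inequality

$$
0\le\langle[\Pi,[K-\nu N,\Pi^\dagger]]\rangle=\langle[\Pi,[K,\Pi^\dagger]]\rangle-2\nu\langle[\Pi,\Pi^\dagger]\rangle. \tag{24}
$$

Both operators on the right are sums of number-conserving terms $O_X$, supported on sets $X$ of sites, with $\sum_{X\ni x}\|O_X\|\le C$. Each term reduces to its vacuum value when $X$ is empty, so

$$
|\langle O_X\rangle-\langle0|O_X|0\rangle|\le2\|O_X\|\sum_{x\in X}\langle n_x\rangle .
$$

The vacuum values of the two operators are $0$ and $\|\Pi^\dagger|0\rangle\|^2\ge cL^d$. Thus (24) gives $2\nu(cL^d-C\langle N\rangle)\le C\langle N\rangle$, that is, $\langle N\rangle\ge c\nu L^d$.

Integrating in $\nu$, the pressure

$$
p(\nu)=\sup_n\,[\nu n-e(n)-\mu n]
$$

obeys $p(\nu)\ge c\nu^2$ for $0\le\nu\le1$. Since $e$ and $p$ are convex, the inverse Legendre transform gives the upper bound in (10) for small $n$. Enlarging $C$ extends it to all $n$.

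Coexistence with the empty lattice would make $e(n)+\mu n$ linear on an interval starting at $n=0$. The upper bound in (10) forces the slope to vanish, and the lower bound excludes this.

To bound the voids, let $\nu>0$ be the slope of a supporting line of $e(n)+\mu n$ at the given density, so that $p=p(\nu)>0$. Cutting the lattice into boxes of side $\ell$ changes the energy per site by at most $C/\ell$. In each box $K-\nu N\ge-p\ell^d-C\ell^{d-1}$, since otherwise a product of box ground states would have energy per site below $-p$. An empty box contributes zero. If $w_\ell$ is the expected fraction of empty boxes, then

$$
-p\ge-p(1-w_\ell)-C/\ell,
$$

so $w_\ell\le C/(p\ell)$. This proves (B).

The same estimates control the pair correlation function $P(x)=\mathrm{Re}\sum_j\langle\xi_j,\xi_{j+x}\rangle$. In a ground state at small density and large $L$, (10) gives $\mathcal R+\mathcal D\le CnN$, and (22) then gives $P(0)\ge cN$. By Fourier transformation, $\sum_j\|\xi_j-\xi_{j+x}\|^2\le|x|^2\mathcal D$. Therefore

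$$
P(x)\ge(1-Cn|x|^2)\,P(0). \tag{25}
$$

For $d\ge3$ the pairs are thus coherent over distances much larger than their mean spacing.

We finally prove (C), setting $J=1$. For $t=0$ a singlet hops between adjacent bonds with amplitude $\alpha/2$, so $E_2=-1-(z-1)\alpha$. Then

$$
K(\alpha)\equiv H_{tJt'}-\tfrac12E_2N=\frac14\sum_j\Big\{2[1+(z-1)\alpha]n_j-(1-\alpha)X_j-\alpha\Delta_j^\dagger\Delta_j\Big\}, \tag{26}
$$

where $X_j=\sum_iA_{ij}s^\dagger_{ij}s_{ij}$.

Each summand conserves $n_j$ and the number $m$ of electrons on the neighbors of $j$. Both $X_j$ and $\Delta_j^\dagger\Delta_j$ vanish unless $n_j=1$ and $m\ge1$. In that case, addition of spins gives Anderson's bound$^{13}$ $X_j\le m+1$. Applying (14) to $\Delta_j\Delta_j^\dagger$ gives $\Delta_j^\dagger\Delta_j\le2z-(m-1)$. The dependence on $m$ cancels at $\alpha=1/2$, so $K(1/2)\ge0$.

Furthermore $X_j\ge\Delta_j^\dagger\Delta_j/z$, whence $\Delta_j^\dagger\Delta_j-X_j\le2(z-1)n_j$. Thus $K(\alpha)$ is nondecreasing in $\alpha$, and it is nonnegative exactly on a half-line $\alpha\ge\alpha_c$, with $\alpha_c\le1/2$. A large Néel-ordered cube has energy per electron tending to $-z/4$, which gives the lower bound in (11).

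Since $K(\alpha)$ is affine in $\alpha$, for $\alpha>\alpha_c$ it dominates a positive multiple of $K(1)$. It also annihilates the pair state (21). These are the only special properties of $K$ used in proving (B), so (B) holds for all such $\alpha$.

On the chain the three-site term factorizes:

$$
s^\dagger_{j,j+1}s_{j-1,j}=[s_{j,j+1}(1-n_{j-1})]^\dagger\,[s_{j-1,j}(1-n_{j+1})].
$$

Call a maximal string of occupied sites a run. Each bracket has norm $\sqrt2$ and vanishes unless its bond is at an end of a run. By the Schwarz inequality, the three-site term in (2) is at least $-\alpha$ times the number of runs of length two or more. Therefore

$$
H_{tJt'}\ge\sum_{\text{runs of length }m\ge2}(\epsilon_m-\alpha), \tag{27}
$$

where $\epsilon_m$ is the ground state energy of $\sum_i(\mathbf S_i\cdot\mathbf S_{i+1}-\frac14)$ on an open chain of $m$ spins.

We use two known facts. Hulthén's result$^{14}$ is $\epsilon_m/m\to-\ln2$. Schupp's reflection inequality$^{15}$ states that

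$$
2\epsilon_{k+l}\ge\epsilon_{2k}+\epsilon_{2l}\qquad(k,l\ge1).
$$

The constant $-\frac14$ per bond cancels between its two sides.

Put $\tau_m=\epsilon_m+m\ln2$. The choice $l=k+2$ shows that the sequence $\tau_{2k}$ is concave. As $\tau_{2k}/k\to0$, it is nondecreasing. The choice $l=k+1$ covers odd lengths, and we conclude that

$$
\tau_m\ge\tau_2=2\ln2-1\qquad(m\ge2).
$$

For $\alpha\le2\ln2-1$, (27) now gives $H_{tJt'}\ge-N\ln2$. One long run attains this up to $o(N)$, so $e(n)=-n\ln2$. At $\alpha=2\ln2-1$ the bound equals $NE_2/2$, while for smaller $\alpha$ a long run lies below $NE_2/2$. Hence $\alpha_c=2\ln2-1$, and (C) is proved.

In summary, near the ratio $0:1:0$ and for any $U$, the $t_1$–$t_2$–$t_3$–$U$ model on the infinite lattice has exactly the even-$N$ ground state energies of a $t$–$J$–$t'$ model with the exchange constant (9). In every dimension both models form a repulsive gas of pairs at low density, and neither separates into a drop and an empty region at any filling. At $t=0$ half of the three-site amplitude generated by orbital relaxation already prevents any cluster from lying below the pairs, and in one dimension the least sufficient fraction is $2\ln2-1$.

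Three questions remain open. The condition $J\ge24zt$ is not optimized, and the intermediate values $J/t\le16$ simulated in Ref. 3 are not covered. Our bounds do not exclude coexistence of two phases that both have positive density. Finally, the coherence (25) falls short of long-range order at fixed density.
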